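\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lnb}{\overline{\ln}\,}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\atas}{\mathcal O(\alpha_t\alpha_s)}

\begin{document}
\title{Higgs cascade decays in the complex MSSM:\\ momentum-dependent two-loop vertex corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays $h_a\to h_bh_c$ in the MSSM with complex parameters are known at full one-loop order, but two-loop vertex corrections have been available only for vanishing external momenta. The $\atas$ vertex corrections are derived here with their complete dependence on the three external momenta, the stop and gluino masses and the complex phases. The result is a convergent three-dimensional integral over one-loop functions, and its term linear in the squared momenta is evaluated in closed form. For heavy superpartners this term is extended to three loops. With the top-quark pole mass as input, the two-loop corrections reduce its coefficients in the $h_2\to h_1h_1$ amplitude by 3--24\%.
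\end{abstract}

\section{Introduction}

Complex phases in the MSSM mix the three neutral Higgs bosons and can make the cascade decay $h_2\to h_1h_1$ the main decay mode of $h_2$. This happens in the part of the CPX scenario~\cite{cpx} that the LEP searches left open~\cite{lep}. Williams and Weiglein calculated the complete one-loop vertex corrections to $h_a\to h_bh_c$ and combined them with two-loop propagator corrections~\cite{ww,wrw}. They found that the vertex corrections change the decay width drastically and that the largest ones come from the $t,\tilde t$ sector. The strong corrections to this sector are therefore needed for a precise prediction.

At zero external momenta these $\atas$ corrections have since been obtained in the real MSSM~\cite{bgs} and in the complex NMSSM~\cite{mnz}, which contains the complex MSSM as a limit. The $\mathcal O(\alpha_t^2)$ terms~\cite{bdgmr}, generic two-loop results~\cite{bbgp} and recent results for two Higgs doublets~\cite{bev} use the same approximation. Current predictions for cascade decays accordingly keep the momenta in the one-loop vertex and drop them in the two-loop vertex~\cite{bdgmr,dgm}. The momentum dependence at $\atas$ is known for the self-energies~\cite{self,bpw}, but to our knowledge not for the vertex.

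We obtain this momentum dependence for arbitrary masses and phases, Eq.~\eqref{main}. We then evaluate its leading term at low momenta analytically. As an application, we give this term for $h_2\to h_1h_1$ with heavy superpartners, where the self-energies of Ref.~\cite{ks} allow us to reach three loops. The work is analytical, and we do not re-derive exclusion bounds.

\section{Calculation of the two-loop vertex corrections}
\label{sec:calc}

As usual, $\atas$ denotes the two-loop diagrams of order $\alpha_s$ in which the electroweak gauge couplings and all Yukawa couplings except $y_t$ are set to zero. We work in Euclidean space and Feynman gauge, with dimensional reduction and $\overline{\rm DR}'$ parameters~\cite{drp} at a scale $Q$. We write
\begin{equation}
\cN=\frac{3}{16\pi^2},\quad \kappa=\frac{\alpha_s}{3\pi},\quad P_x(k)=\frac1{k^2+x},\quad \hat k=-i\gamma\cdot k,\quad \lnb x=\ln\frac{x}{Q^2},
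\end{equation}
and $\int_k$ for $\int d^4k/\pi^2$ continued to $d=4-2\epsilon$ dimensions.

After the gluino mass has been made real, $M=|M_3|$, the neutral Higgs fields enter only through
\begin{equation}
m=y_tH_2^0,\qquad \xi=y_te^{-i\varphi_{\tilde g}}(A_tH_2^0-\mu^*H_1^{0*}),\qquad
\cM=\begin{pmatrix}M_L^2+|m|^2&\xi^*\\ \xi&M_R^2+|m|^2\end{pmatrix}.
\end{equation}
The Lagrangian of the top quark $\psi$ and the stops is
\begin{align}
\mathcal L={}&\bar\psi(\gamma\cdot D+m\,\omega_L+m^*\omega_R)\psi+|D\tilde t|^2+\tilde t^\dagger\cM\tilde t
+\tfrac12g_s^2(\tilde t^\dagger\tau_3T^A\tilde t)^2\nonumber\\
&+\sqrt2g_s\big(\tilde t_i^*\,\bar{\tilde g}^A\Gamma_iT^A\psi+\bar\psi\,T^A\bar\Gamma_i\,\tilde g^A\tilde t_i\big).
\end{align}
Here $\omega_{L,R}=(1\mp\gamma_5)/2$. The mass eigenstates are $\tilde t_i=\mathcal U_{iL}\tilde t_L+\mathcal U_{iR}\tilde t_R$, and $\Gamma_i=\mathcal U_{iL}\omega_L-\mathcal U_{iR}\omega_R$, $\bar\Gamma_i=\mathcal U^*_{iL}\omega_R-\mathcal U^*_{iR}\omega_L$. The $\tau_n$ are the Pauli matrices of the $(L,R)$ basis. Matrix indices $i,j,l,n$ always refer to the mass basis.

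In the vacuum $m>0$. The squared masses are $t=m^2$, $g=M^2$ and the eigenvalues $x_i$ of $\cM$. The couplings of a real Higgs field $h_a$ are
\begin{equation}
y_a=\frac{\partial m}{\partial h_a}=s_a+i\chi_a,\qquad \Delta_a=\frac{\partial\cM}{\partial h_a},\qquad w_{ab}=s_as_b+\chi_a\chi_b ,
\end{equation}
and we put $Y_a=s_a-i\chi_a\gamma_5$, $\bar Y_a=s_a+i\chi_a\gamma_5$. The vertex $\lambda_{abc}$ is normalised so that at zero momenta it is the third derivative $V_{,abc}$ of the effective potential.

\subsection{Effective action}

Let $\bS$ and $\bD$ be the top and stop propagators in a space-time dependent Higgs background. The two-loop effective action consists of four vacuum graphs,
\begin{align}
\Gamma^{(2)}=\cN\kappa\int_k\!\int_r\Big\{&-\frac{\tr[\gamma_\mu\bS\gamma_\mu\bS']}{2r^2}
-\frac{(k_1+q_1)\cdot(k_2+q_2)}{2r^2}\tr[\bD\bD']\nonumber\\
&+\tfrac12\tr[\tau_3\bD\tau_3\bD']+2P_g(r)\sum_{ij}\tr[\bS\,\bar\Gamma_j(\hat r+M)\Gamma_i]\,\bD'_{ji}\Big\}.
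\label{action}
\end{align}
An unprimed line takes the momentum $k_2$ into $k_1=k$, and a primed line takes $q_1$ into $q_2$, where $q_n=k_n-r$. The other graphs vanish because of their colour factor or because they contain a massless tadpole.

We shall need the minimally subtracted vacuum integrals
\begin{align}
J(x\,x'\cdots)&=\int_kP_x(k)P_{x'}(k)\cdots,\nonumber\\
I(x\cdots;z\cdots;\nu)&=\int_k\!\int_r[P_x(k)\cdots]\,[P_z(k-r)\cdots]\,P_\nu(r).
\end{align}
In arguments and subscripts of loop functions $i$ stands for $x_i$, and an exponent denotes a repeated propagator. Partial fractions reduce these integrals to divided differences and derivatives of $J(x)=x(\lnb x-1)$ and of $I(x;z;\nu)$, which is known in terms of dilogarithms~\cite{fjj}. For constant fields Eq.~\eqref{action} gives the known potential~\cite{pot},
\begin{align}
\frac{V^{(2)}}{\cN\kappa}={}&2J(t)^2-4tI(t;t;0)+\sum_i\big[2x_iI(i;i;0)+\tfrac12J(i)^2\big]+\tfrac12\sum_{ij}|\tau_{3,ij}|^2J(i)J(j)\nonumber\\
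&+2\sum_i\big[J(t)J(g)-J(i)\big(J(t)+J(g)\big)-(x_i-t-g+2mM\tau_{1,ii})I(t;i;g)\big].
\label{pot}
\end{align}
A background with $\arg m=\theta\neq0$ is brought to this form by a common phase rotation of $\psi_R$ and $\tilde t_R$. It multiplies $m$, $\xi$ and their variations by $e^{-i\theta}$. This rotation is understood whenever we differentiate with respect to the background.

\subsection{Reduction to one-loop insertions}

In each graph of Eq.~\eqref{action} the three Higgs legs are shared between two lines. Exactly one line, the short one, carries at most one leg. Integrating over it first turns the diagram into a one-loop diagram with a self-energy or vertex insertion, and no diagram is counted twice. Integrating one subloop first is a standard technique~\cite{sub}.

Let $k_2=k_1+p_c$ and $k_3=k_2+p_b$, with $p_a+p_b+p_c=0$. With $S_n=(\hat k_n+m)P_t(k_n)$ and $D_n=(k_n^2+\cM)^{-1}$, the long lines are
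\begin{align}
\bS_{ab}&=S_1Y_aS_3Y_bS_2,& \bS_{abc}&=-\bS_{ab}Y_cS_1,\nonumber\\
\bD_{ab}&=D_1\Delta_aD_3\Delta_bD_2-w_{ab}D_1D_2,& \bD_{abc}&=-\bD_{ab}\Delta_cD_1+w_{ab}D_1\Delta_cD_2D_1 .
\label{lines}
\end{align}
In the last term we have used $k\to-k$. The short lines lead to the subtracted one-loop functions
\begin{align}
\{B,\,k^\mu B^1\}_{xz}(k^2)&=\int_r\{1,r^\mu\}P_x(k-r)P_z(r)\nonumber\\
&=-\int_0^1\!dv\,\{1,(1-v)k^\mu\}\,\lnb\!\big[(1-v)x+vz+v(1-v)k^2\big],\nonumber\\
\{C,\,C^\mu\}_{xx'z}&=\int_r\{1,r^\mu\}P_x(q_1)P_{x'}(q_2)P_z(r)
=\int_0^1\!du\,dv\,\frac{(1-v)\{1,(1-v)l^\mu\}}{(1-v)x_u+vz+v(1-v)l^2},
\label{BC}
\end{align}
where $l=k_1+up_c$ and $x_u=(1-u)x+ux'+u(1-u)p_c^2$. We write $\hat C=-i\gamma_\mu C^\mu$.

The numerators are simplified with
\begin{align}
\gamma_\mu(\hat q_2+m)Y(\hat q_1+m)\gamma_\mu&=4t\bar Y-4q_1\!\cdot q_2\,Y-2m(\hat q_2\bar Y+\bar Y\hat q_1),\label{id1}\\
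(k_1+q_1)\cdot(k_2+q_2)&=k_1^2+k_2^2+q_1^2+q_2^2-r^2-2p_c^2,\label{id2}\\
\tr[(\mathsf v\hat k+\mathsf wm+\mathsf y\gamma_5)\bar\Gamma_j(\hat r+M)\Gamma_i]&=-2\,[\mathsf v\,k\cdot r+\mathsf w\,mM\tau_1-i\mathsf yM\tau_2]_{ij},\label{id3}\\
\tr[(\hat k_1+m)Y(\hat k_2+m)\bar\Gamma_j(\hat r+M)\Gamma_i]&=-2\,W_{ij}(k_1,k_2,r),\label{id4}
\end{align}
where $\mathsf v,\mathsf w,\mathsf y$ are arbitrary scalars and
\begin{equation}
W=ms\,(k_1+k_2)\cdot r-im\chi\,\tau_3\,(k_1-k_2)\cdot r+Ms\,\tau_1(t-k_1\!\cdot k_2)-M\chi\,\tau_2(t+k_1\!\cdot k_2).
\label{W}
\end{equation}
We cancel scalar products against denominators, using $2q_1\cdot q_2=q_1^2+q_2^2-p_c^2$. In units of $\kappa$, the top and stop self-energies at momentum $k$ are then
\begin{align}
\Sigma&=4mB_{t0}-2\hat k\,(B_{t0}-B^1_{t0})-2\sum_i\bar\Gamma_i(\hat kB^1_{ig}+MB_{ig})\Gamma_i,\label{Sigma}\\
\Pi&=J(\cM)+\tau_3J(\cM)\tau_3-2(k^2-\cM)B_{\cM0}+2(k^2+t+g-2mM\tau_1)B_{tg}-2J(t)-2J(g).
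\end{align}
The Higgs--top and Higgs--stop vertex insertions are
\begin{align}
\Lambda_c={}&2Y_c\big[B_{t0}(k_1^2)+B_{t0}(k_2^2)\big]+2\big[m\hat k_2\bar Y_c+m\bar Y_c\hat k_1-4ts_c-p_c^2Y_c\big]C_{tt0}-4ms_c\hat C_{tt0}\nonumber\\
&+2\sum_{ij}\Delta_{c,ji}\,\bar\Gamma_j(\hat C_{ijg}+MC_{ijg})\Gamma_i,\\
\Xi_{c,ji}={}&\Delta_{c,ji}\big[(k_1^2+k_2^2-x_i-x_j-2p_c^2)C_{ij0}+B_{i0}(k_1^2)+B_{j0}(k_2^2)-B_{ij}(p_c^2)\big]\nonumber\\
&-\sum_{ln}\tau_{3,jl}\Delta_{c,ln}\tau_{3,ni}B_{ln}(p_c^2)+\Xi^{\tilde g}_{c,ji}.
\end{align}
The gluino part is $\Xi^{\tilde g}_c=4\int_rP_t(q_1)P_t(q_2)P_g(r)\,W(q_2,q_1,-r)$, that is,
\begin{align}
\Xi^{\tilde g}_c={}&-4ms_c\big[(k_1+k_2)_\mu C^\mu_{ttg}+2gC_{ttg}-2B_{tt}(p_c^2)\big]-4im\chi_c\tau_3\,(k_1-k_2)_\mu C^\mu_{ttg}\nonumber\\
&-2M(s_c\tau_1+\chi_c\tau_2)\big[B_{tg}(k_1^2)+B_{tg}(k_2^2)-p_c^2C_{ttg}\big]+8Mts_c\tau_1C_{ttg}.
\label{Xig}
\end{align}
For one ordering of the legs, the integrand of the remaining loop is
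\begin{equation}
\mathcal I_{abc}(k;p)=\tr\big[\Pi\,\bD_{abc}+\Xi_c\bD_{ab}\big]-\tr\big[\Sigma\,\bS_{abc}+\Lambda_c\bS_{ab}\big].
\end{equation}

\subsection{Renormalisation}

The subloop containing the short line is already subtracted. The subloop formed by both lines has three Higgs legs and two gluon or gluino legs, and converges. The subloop containing the long line has $n_H\ge2$ Higgs legs and either two top or two stop legs. Its degree of divergence is at most $1-n_H$ or $2-n_H$, respectively, so it diverges only for two stop legs and $n_H=2$.

In that case its integrand, symmetrised in $a$ and $b$, tends to $w_{ab}/k^4$ for gluon exchange, $-w_{ab}/k^4$ for the quartic vertex and $4w_{ab}/k^4$ for gluino exchange. The counterterm is thus $-4w_{ab}/\epsilon$, and it multiplies the reduced graph $-\sum_i\Delta_{c,ii}B_{ii}(p_c^2)$. Since $\int_k(k^2+Q^2)^{-2}=1/\epsilon+\mathcal O(\epsilon)$, it can be placed under the integral sign.

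Every diagram contains a dimensionful coupling or a chirality flip, so the overall divergence is at most logarithmic. It is removed, together with the pole of the reduced graph, by subtracting the value at zero momenta, which is $V^{(2)}_{,abc}$. We arrive at our main result,
\begin{equation}
\boxed{\;
\begin{aligned}
\lambda^{(2)}_{abc}(p_a^2,p_b^2,p_c^2)=V^{(2)}_{,abc}+\cN\kappa\int\frac{d^4k}{\pi^2}\sum_{\rm perm}\Big\{&\mathcal I_{abc}(k;p)-\mathcal I_{abc}(k;0)\\
&+\frac{4w_{ab}}{(k^2+Q^2)^2}\sum_i\Delta_{c,ii}\big[B_{ii}(p_c^2)-B_{ii}(0)\big]\Big\}
\end{aligned}\;}
\label{main}
\end{equation}
where the sum runs over the six permutations of the legs.

The convergence can be seen directly. At large $k$, Eq.~\eqref{BC} gives $k^2C_{xx'z}\to B_{xx'}(p_c^2)+\lnb k^2$ and $C^\mu\to k^\mu(C-1/k^2)$. At order $k^{-4}$ the terms that depend on $p$ then cancel within the gluon part of $\Lambda_c$, within $\Xi_c^{\tilde g}$, and between the gluon and quartic parts of $\Xi_c$. The one from the gluino part of $\Lambda_c$ cancels against the second line of Eq.~\eqref{main}. The integrand therefore falls at least as fast as $|k|^{-5}\ln k^2$, which justifies setting $d=4$. It depends on $k$ only through $k^2$, $k\cdot p_b$ and $k\cdot p_c$, so the integral is three-dimensional.

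For a decay $h_a\to h_bh_c$ one sets $p_a^2=-M_a^2$, and similarly for $b$ and $c$. In the rest frame of $h_a$ the imaginary parts of $k_1,k_2,k_3$ span an interval of length $M_a$, which a shift of $k$ centres at zero. For $M_a<2\min(m,m_{\tilde t_1})$ all massive denominators then have positive real parts, and the integral can be used as it stands. Above this threshold the amplitude is its analytic continuation, $M_a^2\to M_a^2+i0$, which requires a deformation of the contour.

Equation~\eqref{main} is to be added to the one-loop vertex of Refs.~\cite{ww,wrw} before contraction with the wave-function normalisation factors. The self-energies needed for these factors at the same order are those of Ref.~\cite{bpw}. On-shell input parameters are accommodated by inserting their one-loop shifts into the one-loop vertex.

\section{Implementation of the low-momentum expansion}
\label{sec:exp}

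Up to two derivatives the effective Lagrangian is $V(h)+\frac12G_{ab}(h)\,\partial h_a\cdot\partial h_b$. Its cubic terms, together with $-2p_a\cdot p_b=M_c^2-M_a^2-M_b^2$, give
\begin{equation}
\lambda_{abc}=V_{,abc}+\tfrac12\sum_{\rm cyc}(M_c^2-M_a^2-M_b^2)\,G_{ab,c}+\mathcal O(p^4).
\label{let}
\end{equation}
This is a form of the Higgs low-energy theorem~\cite{let}, with $G_{ab}$ the metric on field space~\cite{ajm}. A similar approach was used for the Higgs--gluon vertex in Ref.~\cite{ds}. In the vacuum, $G_{ab}$ is the slope of the self-energies of Refs.~\cite{self,bpw}. We need it as an explicit function of an arbitrary complex background.

For a variation $\delta h_a$ let $s+i\chi=y_a\delta h_a$ and $\Delta=\Delta_a\delta h_a$. We write the loop part of $\frac12G_{ab}\delta h_a\delta h_b$ as $\cN K$, so that $\cN K$ is the coefficient of $p^2$ in the second variation of the action. Averaging over the direction of $p$, this coefficient is obtained from the replacements
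\begin{gather}
P_x(k+p)\to-xP_x^3,\qquad S(k+p)\to-(\hat k+m)\,tP_t^3-\tfrac12\hat kP_t^2,\nonumber\\
P_x(k+p)P_z(q+p)\to k\cdot q\,P_x^2P_z^2-xP_x^3P_z-zP_xP_z^3 ,
\label{rules}
\end{gather}
where $q=k-r$ and we have set $d=4$.

Setting $d=4$ is allowed for the following reason. Any one-loop subgraph on which a $p$-derivative acts becomes convergent, so the omitted $\mathcal O(\epsilon)$ terms multiply only the overall pole. By power counting this pole occurs only in the coefficient of $s^2+\chi^2$ and is independent of the masses. The omitted terms therefore add a field-independent constant to $G_{ab}$, which drops out of Eq.~\eqref{let}.

With two insertions on the same line, Eq.~\eqref{rules} gives $-D\Delta\,\cM D^3\Delta D$ for the stops. For the top quark it gives $\mathsf v\hat k+\mathsf wm+\mathsf y\gamma_5$, where
\begin{gather}
\mathsf v=\tfrac12(s^2+\chi^2)P_t^3-4s^2t^2P_t^5,\qquad \mathsf y=2is\chi\,mtP_t^4,\nonumber\\
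\mathsf w=(s^2+\chi^2)P_t^3+s^2(2tP_t^4-4t^2P_t^5).
\label{vwy}
\end{gather}
With one insertion on each line we need the slope $E$ of the integral over $P_x(k)P_{x'}(k+p)P_z(q)P_{z'}(q+p)P_\nu(r)$. Using $2k\cdot q=k^2+q^2-r^2$ we find
\begin{align}
E(xx';zz';\nu)={}&\tfrac12\big[I(xx';zz'^2;\nu)+I(xx'^2;zz';\nu)+(\nu-x'-z')I(xx'^2;zz'^2;\nu)\nonumber\\
&\quad-J(xx'^2)J(zz'^2)\big]-x'I(xx'^3;zz';\nu)-z'I(xx';zz'^3;\nu).
\end{align}
With $L=\lnb t$ and $b_{ij}=x_jJ(ij^3)$, the result through two loops is
\begin{equation}
K=-(L+\tfrac23)s^2-L\chi^2+\tfrac12\sum_{ij}|\Delta_{ij}|^2b_{ij}+\kappa\,\big(K_t+K_{\tilde t}+K_4+K_{\rm I}+K_{\rm II}+K_{\rm III}\big).
\label{K}
\end{equation}
We derive the two-loop terms in the order of Eq.~\eqref{action}.

\paragraph{Top--gluon graph.}
The integrals required are $I(t^2;t;0)=\frac12(L-1)^2$ and
\begin{equation}
I(t^n;t;0)=\frac{t^{2-n}}{(n-1)(n-2)}\Big[\frac{n-3}{n-2}-L\Big],\qquad
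I(t^n;t^l;0)=\frac{t^{3-n-l}}{(n-1)(l-1)(n+l-3)},
\label{equal}
\end{equation}
valid for $n\ge3$ and for $n,l\ge2$, respectively. They imply $E(tt;tt;0)=-13/(72t^2)$. Two insertions on the same line contribute
\[
-4\int_k\!\int_r(2k\cdot q\,\mathsf v+4t\,\mathsf w)\frac{P_t(q)}{r^2}=(-L^2+\tfrac{23}3L-\tfrac29)s^2+(-L^2+9L-2)\chi^2 .
\]
For one insertion on each line, Eq.~\eqref{id1} gives the numerator
\begin{align*}
&-4s^2\big[2(t-k_1\!\cdot k_2)(t-q_1\!\cdot q_2)+t\,(k_1+k_2)\cdot(q_1+q_2)\big]\\
&-4\chi^2\big[2(t+k_1\!\cdot k_2)(t+q_1\!\cdot q_2)+tp^2\big].
\end{align*}
After cancelling denominators, its slope is $(4L^2-\frac{14}3L-\frac{58}9)s^2+(4L^2-10L)\chi^2$. The sum is
\begin{equation}
K_t=(3L^2+3L-\tfrac{20}3)s^2+(3L^2-L-2)\chi^2 .
\label{Kt}
\end{equation}

\paragraph{Stop--gluon and quartic graphs.}
In the gluon graph we use Eq.~\eqref{id2}. The quartic graph is a product of one-loop integrals. We find
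\begin{align}
K_{\tilde t}={}&\sum_{ij}|\Delta_{ij}|^2\Big\{x_j\big[2I(ij^3;i;0)-4x_iI(i^2j^3;i;0)-J(i)J(i^2j^3)\big]\nonumber\\
&\qquad+\big[2x_jI(ij^3;i;0)-J(ij)b_{ij}+I(ij;ij;0)+(x_i+x_j)E(ij;ij;0)\big]\Big\},\\
K_4={}&-\sum_{ijln}\Big\{\Delta_{ij}\Delta_{jl}\tau_{3,ln}\tau_{3,ni}\,x_jJ(n)J(ij^3l)+\Delta_{ij}\tau_{3,jl}\Delta_{ln}\tau_{3,ni}\,J(ij)b_{ln}\Big\}.
\end{align}
In both expressions the first term has the two insertions on the same line and the second has one on each.

\paragraph{Gluino graph.}
We use $2k\cdot r=k^2+r^2-q^2$ and abbreviate $U_{ij}=x_jI(t;ij^3;g)$, $U_i'=tI(t^4;i;g)$, $E_{ij}=E(tt;ij;g)$ and
\[
R_{ni}=I(t^{n-1};i;g)+J(t^n)\big[J(i)-J(g)\big]+(x_i-t-g)I(t^n;i;g).
\]
Two insertions on the stop line ($K_{\rm I}$) or on the top line ($K_{\rm II}$) follow from Eqs.~\eqref{id3} and~\eqref{vwy}:
\begin{align}
K_{\rm I}={}&2\sum_{ij}|\Delta_{ij}|^2x_j\Big\{\big[J(t)+J(g)\big]J(i^2j^3)-I(t;ij^3;g)+(x_i-t-g)I(t;i^2j^3;g)\Big\}\nonumber\\
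&+4mM\sum_{ijl}\Delta_{ij}\Delta_{jl}\tau_{1,li}\,x_jI(t;ij^3l;g),\\
K_{\rm II}={}&-\sum_i\Big\{(s^2+\chi^2)\big[R_{3i}+4mM\tau_{1,ii}I(t^3;i;g)\big]-8s^2t^2\big[R_{5i}+2mM\tau_{1,ii}I(t^5;i;g)\big]\nonumber\\
&\qquad\quad+8mMs\,(s\tau_1+\chi\tau_2)_{ii}\,U_i'\Big\}.
\end{align}
With one insertion on each line the integrand is $-4P_g(r)P_t(k_1)P_t(k_2)\sum_{ij}P_i(q_2)\Delta_{ij}P_j(q_1)W_{ji}$. Every scalar product in Eq.~\eqref{W} is a combination of its five denominators, the masses and $p^2$. The slope is
\begin{align}
K_{\rm III}={}&-4ms\sum_i\Delta_{ii}\Big[U_i'-U_{ii}+\frac{\lnb x_i}{6t}+\frac{L}{6x_i}+(x_i-t-g)E_{ii}\Big]\nonumber\\
&+2im\chi\sum_{ij}\Delta_{ij}\tau_{3,ji}\big[U_{ji}-U_{ij}+U_i'-U_j'-(x_i-x_j)E_{ij}\big]\nonumber\\
&-2M\sum_{ij}\Delta_{ij}\Big\{(s\tau_1+\chi\tau_2)_{ji}\big[U_{ij}+U_{ji}+I(t^2;ij;g)\big]+4ts\,\tau_{1,ji}E_{ij}\Big\}.
\label{KIII}
\end{align}

Equations~\eqref{let} and \eqref{K}--\eqref{KIII} express the $\mathcal O(p^2)$ term of Eq.~\eqref{main} through logarithms and dilogarithms, without any expansion in mass ratios or stop mixing. This section does not use the linearity of $\xi$ in the Higgs fields, so it also applies to the NMSSM with $\mu\to\lambda S$.

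\section{Analytical results}

\subsection{Consistency checks}

\paragraph{Scale dependence.}
The derivatives of Eqs.~\eqref{Sigma}--\eqref{Xig} with respect to $\ln Q^2$ are $-2\hat k+4m$ for $\Sigma$, $4Y_c$ for $\Lambda_c$, and $\cM-\tau_3\cM\tau_3+4(t+g-mM\tau_1)$ for $\Pi$. For $\Xi_c$ one finds the derivative of the last expression along $h_c$. The second line of Eq.~\eqref{main} acts as a shift of $w_{ab}$ by $4\kappa w_{ab}$. Apart from a rescaling of $\psi$, which drops out of the closed loop, these terms cancel the running of the one-loop vertex under the MSSM equations
\begin{equation}
\frac{dm}{d\ln Q^2}=-2\kappa m,\qquad \frac{d\xi}{d\ln Q^2}=-2\kappa\xi+4\kappa mM,\qquad \frac{dM_{L,R}^2}{d\ln Q^2}=-4\kappa M^2 .
\end{equation}
The momentum-dependent part of the vertex is thus scale independent at this order, for all momenta.

\paragraph{Supersymmetric limit.}
For $M=M_L=M_R=0$ the background is a chiral superfield $\Phi=m-\theta^2\xi$. At $\xi=0$ the metric must be K\"ahler, so the coefficients of $s^2$ and $\chi^2$ must agree. At second order in $\xi$ we write
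\[
K\supset\rho_1|\delta\xi|^2+\rho_2\,ms\,{\rm Re}(\xi^*\delta\xi)+\rho_3\,m\chi\,{\rm Im}(\xi^*\delta\xi).
\]
These terms arise from the superspace operators $f_1(|\Phi|^2)D^2\Phi\bar D^2\bar\Phi$ and $\Phi f_2(|\Phi|^2)\Box\bar\Phi+{\rm h.c.}$ The first gives $(\rho_1,\rho_2,\rho_3)\propto(f_1,6f_1',-2f_1')$, and the second gives $(f_3,4f_3',0)$ with $f_3=(tf_2)'$. Supersymmetry therefore requires $\rho_2+\rho_3=4\,d\rho_1/dt$. Table~\ref{tab} lists the two-loop contributions, evaluated with Eq.~\eqref{equal}. Both conditions hold for the sum.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc|ccc}
&$s^2$&$\chi^2$&$t\rho_1$&$t^2\rho_2$&$t^2\rho_3$\\\hline
$K_t$&$3L^2+3L-\frac{20}3$&$3L^2-L-2$&0&0&0\\
$K_{\tilde t}$&$-2L+\frac{20}3$&0&$-\frac12L+\frac53$&$2L-\frac{26}3$&0\\
$K_4$&$\frac23L+\frac23$&0&$-\frac12L+\frac16$&$2L-\frac43$&0\\
$K_{\rm I}$&$4L-\frac83$&0&$L-\frac23$&$-\frac{20}3L+\frac{52}9$&0\\
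$K_{\rm II}$&$-L^2-\frac13L$&$-L^2+L$&0&0&0\\
$K_{\rm III}$&$-\frac{16}3L$&0&0&$\frac83L-\frac19$&$-\frac13$\\\hline
sum&$2L^2-2$&$2L^2-2$&$\frac76$&$-\frac{13}3$&$-\frac13$
\end{tabular}
\caption{Two-loop coefficients in the supersymmetric limit.}
\label{tab}
\end{table}

\paragraph{Decoupling.}
For heavy superpartners, the parts of the integrals that are singular as $t\to0$ are $I(t^n;\cdots;g)\to J(t^n)J(\cdots g)$ and $E_{ij}\to-J(ijg)/(6t)$. Let $J_0=\int_kP_{M_L^2}P_{M_R^2}P_g$. Up to field-independent and power-suppressed terms, the part of $K_{\rm II}+K_{\rm III}$ that is odd in $M$ becomes
\[
4MJ_0\Big[(s^2+\chi^2)\frac{{\rm Re}\,\xi}{m}+\frac23s\chi\frac{{\rm Im}\,\xi}{m}+(L+\tfrac23)s\,{\rm Re}\,\delta\xi+L\chi\,{\rm Im}\,\delta\xi\Big].
\]
Multiplied by $\kappa$, this is the change of the one-loop top term in Eq.~\eqref{K} under the familiar gluino threshold correction $m\to m-2\kappa MJ_0\,\xi$.

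\subsection{Results for the $h_2\to h_1h_1$ amplitude}

We now take the coloured superpartners to be much heavier than the top quark and the Higgs bosons. Integrating them out leaves QCD with a top mass $m_{\rm eff}\propto m-2\kappa MJ_0\xi+\mathcal O(\kappa^2)$ that is linear in the Higgs fields. Local operators that contribute to $G_{ab,c}$ have dimension six or more and are power suppressed. We define the effective scalar and pseudoscalar couplings by $\sigma_a+i\eta_a=\partial\ln m_{\rm eff}/\partial h_a$, and in this subsection $t=|m_{\rm eff}|^2$.

Chiral symmetry and parity restrict the top-quark contribution to the form
\begin{equation}
K=t\,\big[f(L)(\sigma^2+\eta^2)+F(L)\sigma^2\big].
\end{equation}
In terms of the pole mass $M_t$ we define three coefficients by
\begin{equation}
tf'=-M_t^2c_1,\qquad tF=-\tfrac23M_t^2c_2,\qquad t(f'+F')=-M_t^2c_3 .
\end{equation}
Along $h_c$ one has $\partial_cL=2\sigma_c$ and $\partial_c(\sqrt t\,\sigma_a)=\sqrt t\,\eta_a\eta_c$, while $t(\sigma_a\sigma_b+\eta_a\eta_b)$ is constant. Equation~\eqref{let} then gives, at order $p^2$,
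\begin{equation}
\lambda_{abc}-V_{,abc}=\frac{3M_t^2}{8\pi^2}\sum_{\rm cyc}\Big\{c_3\,\sigma_a\sigma_b\sigma_cM_c^2+\eta_a\eta_b\sigma_c\big[c_1(M_a^2+M_b^2-M_c^2)+\tfrac23c_2M_c^2\big]\Big\}.
\label{heavy}
\end{equation}
From Eqs.~\eqref{K} and \eqref{Kt}, $f'=-1+\kappa(6L-1)$ and $F=-\frac23+\kappa(4L-\frac{14}3)$. The gluon part of Eq.~\eqref{Sigma} gives $M_t=\sqrt t\,[1+\kappa(5-3L)]$. Hence
\begin{equation}
c_1=1-9\kappa,\qquad c_2=1-3\kappa,\qquad c_3=1-13\kappa .
\label{c2l}
\end{equation}

Equation~\eqref{heavy} also holds at three loops. Two-gluon cuts appear at that order, but the Higgs fields couple to two gluons through squares of the field strength, so the non-analytic terms start at $p^4\ln p^2$. The coefficients can be extracted from results of Kniehl and Steinhauser. With $a_s=\alpha_s^{(6)}(M_t)/\pi$ and $x_t=G_FM_t^2/(8\sqrt2\pi^2)$, Eqs.~(13), (29) and (6) of Ref.~\cite{ks} read
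\begin{align}
\delta_u&\equiv-\tfrac12\big[\Pi_{WW}(0)/M_W^2+\Pi'_{HH}(0)\big]=\tfrac72x_t\,(1-1.797105\,a_s-16.200847\,a_s^2),\nonumber\\
\delta_{ZZH}&\equiv\delta_u+(1-t\,\partial_t)\,\Pi_{ZZ}(0)/M_Z^2=-\tfrac52x_t\,(1-4.684053\,a_s-6.846779\,a_s^2),\nonumber\\
\Delta\rho&\equiv\Pi_{ZZ}(0)/M_Z^2-\Pi_{WW}(0)/M_W^2=3x_t\,(1-2.859912\,a_s-14.594028\,a_s^2),
\end{align}
where the last result is due to Ref.~\cite{rho}.

In the Standard Model $\Pi'_{HH}(0)=2\cN t(f+F)/v^2$, with $v=246$~GeV. Gauge invariance ties the $Z$ mass term to the Goldstone kinetic term, so that $\Pi_{ZZ}(0)/M_Z^2=-2\cN tf/v^2$. It follows that $\delta_{ZZH}-\delta_u=-6x_tc_1$ and $\delta_u-\frac12\Delta\rho=2x_tc_2$.

The third coefficient follows from $tF'=(t\,\partial_t-1)(tF)$ at fixed $Q$. We use $da_s/d\ln M_t^2=-\frac74a_s^2$ and, from Eq.~(3) of Ref.~\cite{ks}, $d\ln t/d\ln M_t^2=1+2a_s+\frac{137}{12}a_s^2$. This gives $c_3=c_1-\frac43a_s-\frac{22}9a_s^2$, and so
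\begin{equation}
c_1=1-3a_s-12.30\,a_s^2,\qquad c_2=1-a_s-17.41\,a_s^2,\qquad c_3=1-\tfrac{13}3a_s-14.75\,a_s^2 .
\end{equation}
Since $a_s=3\kappa$, the two-loop terms agree with Eq.~\eqref{c2l}. This is an independent check of Eq.~\eqref{Kt}.

For $h_2\to h_1h_1$ we contract $\sigma$ and $\eta$ with the wave-function normalisation factors and obtain
\begin{align}
\lambda_{211}-V_{,211}=\frac{3M_t^2}{8\pi^2}\Big\{&c_3\,\sigma_2\sigma_1^2\,(M_{h_2}^2+2M_{h_1}^2)+2\eta_2\eta_1\sigma_1\big(c_1M_{h_2}^2+\tfrac23c_2M_{h_1}^2\big)\nonumber\\
&+\sigma_2\eta_1^2\big(2c_1M_{h_1}^2-\tfrac13c_4M_{h_2}^2\big)\Big\},
\label{h211}
\end{align}
where $c_4=3c_1-2c_2=1-7a_s-2.10\,a_s^2$. For $\alpha_s(M_t)=0.108$ the one-, two- and three-loop terms are
\begin{align}
c_1&=1-0.103-0.015,& c_2&=1-0.034-0.021,\nonumber\\
c_3&=1-0.149-0.017,& c_4&=1-0.241-0.002 .
\end{align}
The corrections depend on the $\mathcal{CP}$ composition of the Higgs bosons, so they cannot be absorbed into a choice of the top mass in the one-loop vertex. The largest one occurs for the decay of a scalar into two light pseudoscalars.

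These percentages refer to the momentum-dependent part of the amplitude. For couplings of Standard Model strength and a Higgs mass of 125~GeV its natural size is $3M_t^2M_h^2/(8\pi^2v^3)\approx1.2$~GeV, while the tree-level vertex is of order $M_Z^2/v\approx34$~GeV. The effect on the width of a light $h_2$ is therefore small in general. It is relatively larger near the zeros of the amplitude found in Ref.~\cite{ww}, and it grows with the mass of the decaying boson. As $M_{h_2}$ approaches $2M_t$, Eq.~\eqref{h211} must be replaced by Eq.~\eqref{main}.

\section{Conclusions}

We have derived the $\atas$ vertex corrections to $h_a\to h_bh_c$ in the complex MSSM without the zero-momentum approximation used in previous two-loop calculations. The result is a finite integral over one-loop functions, and its leading momentum dependence is given in closed form for arbitrary stop and gluino masses and phases. It has the required scale dependence, satisfies two supersymmetric identities and reproduces known results in the decoupling limit. For heavy superpartners the leading momentum dependence of the $h_2\to h_1h_1$ amplitude is now known through three loops. Its coefficients receive two-loop corrections of up to 24\% and three-loop corrections of up to about 2\%.

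A numerical implementation of Eq.~\eqref{main}, including its continuation above the $t\bar t$ threshold, has not been attempted here. The momentum dependence at $\mathcal O(\alpha_t^2)$ and the momentum-independent three-loop term also remain to be calculated.

\begin{thebibliography}{99}
\bibitem{cpx} M.~Carena, J.~Ellis, A.~Pilaftsis and C.~Wagner, Phys.\ Lett.\ B {\bf 495} (2000) 155.
\bibitem{lep} S.~Schael et al., Eur.\ Phys.\ J.\ C {\bf 47} (2006) 547.
\bibitem{ww} K.~Williams and G.~Weiglein, arXiv:0710.5331; arXiv:0710.5320.
\bibitem{wrw} K.~Williams, H.~Rzehak and G.~Weiglein, arXiv:1103.1335.
\bibitem{bgs} M.~Brucherseifer, R.~Gavin and M.~Spira, arXiv:1309.3140.
\bibitem{mnz} M.~M\"uhlleitner, D.~T.~Nhung and H.~Ziesche, arXiv:1506.03321.
\bibitem{bdgmr} C.~Borschensky, T.~N.~Dao, M.~Gabelmann, M.~M\"uhlleitner and H.~Rzehak, arXiv:2210.02104.
\bibitem{bbgp} H.~Bahl, J.~Braathen, M.~Gabelmann and S.~Pa{\ss}ehr, arXiv:2503.15645.
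\bibitem{bev} J.~Braathen, F.~Egle and A.~Verduras Schaeidt, arXiv:2604.13922.
\bibitem{dgm} T.~N.~Dao, M.~Gabelmann and M.~M\"uhlleitner, arXiv:2506.02743.
\bibitem{self} S.~P.~Martin, hep-ph/0405022; S.~Borowka, T.~Hahn, S.~Heinemeyer, G.~Heinrich and W.~Hollik, arXiv:1404.7074; G.~Degrassi, S.~Di Vita and P.~Slavich, Eur.\ Phys.\ J.\ C {\bf 75} (2015) 61.
\bibitem{bpw} S.~Borowka, S.~Pa{\ss}ehr and G.~Weiglein, arXiv:1802.09886.
\bibitem{ks} B.~A.~Kniehl and M.~Steinhauser, hep-ph/9508241.
\bibitem{drp} I.~Jack, D.~R.~T.~Jones, S.~P.~Martin, M.~T.~Vaughn and Y.~Yamada, hep-ph/9407291.
\bibitem{fjj} C.~Ford, I.~Jack and D.~R.~T.~Jones, Nucl.\ Phys.\ B {\bf 387} (1992) 373; S.~P.~Martin, hep-ph/0111209.
\bibitem{pot} R.-J.~Zhang, hep-ph/9808299; G.~Degrassi, P.~Slavich and F.~Zwirner, hep-ph/0105096.
\bibitem{sub} S.~Bauberger, F.~A.~Berends, M.~B\"ohm and M.~Buza, Nucl.\ Phys.\ B {\bf 434} (1995) 383; Q.~Song and A.~Freitas, arXiv:2101.00308.
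\bibitem{let} B.~A.~Kniehl and M.~Spira, hep-ph/9505225, and references therein.
\bibitem{ajm} R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, arXiv:1511.00724.
\bibitem{ds} G.~Degrassi and P.~Slavich, arXiv:0806.1495.
\bibitem{rho} L.~Avdeev, J.~Fleischer, S.~Mikhailov and O.~Tarasov, hep-ph/9406363; K.~G.~Chetyrkin, J.~H.~K\"uhn and M.~Steinhauser, hep-ph/9502291.
\end{thebibliography}
\end{document}
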